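\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Irrelevance of Anisotropic Bond Randomness in the Three-Dimensional $\pm J$ Ising Model: Exact Inequalities at Weak Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the $\pm J$ Ising model on the simple cubic lattice with different concentrations $p_x,p_y,p_z$ of antiferromagnetic bonds along the three axes. Simulations at isolated points indicate that this anisotropy does not change the ferromagnetic-paramagnetic universality class. We treat all anisotropies analytically at the weak-disorder end of the transition line. We first prove that, in the pure model at any temperature, the response of the magnetization moments at scale $L$ to one bond is independent of the bond's orientation, up to a relative error $O(1/L)$. It follows that the anisotropic part of the Harris term, and the terms distinguishing frustration from dilution, stay bounded as $L$ grows. In terms of the pure Ising exponents, their crossover exponent is at most $\alpha_0/\nu_0-1\simeq-0.83$. A second inequality involves no expansion in the concentrations. Together with finite-size scaling of the pure model, it shows that at concentrations of order $L^{-1/\nu_0}$ every bounded observable depends on them only through $p_x+p_y+p_z$. Universality at finite disorder strength is not proved.
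\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Ising models with competing random interactions are the standard setting for asking which microscopic details survive at a phase transition. We consider the Edwards-Anderson Hamiltonian~\cite{EA} on the simple cubic lattice,
\begin{equation}
H=-\sum_{u=x,y,z}\ \sum_{e\parallel u}J_es_e ,
\end{equation}
where $s_i=\pm1$ and $s_e=s_is_j$ for a nearest-neighbor bond $e=\{i,j\}$. The couplings are independent, and those along the axis $u$ have the distribution
\begin{equation}
\label{eq:P}
P(J_e)=p_u\,\delta(J_e-J')+(1-p_u)\,\delta(J_e-1).
\end{equation}
The $\pm J$ model has $J'=-1$ and the bond-diluted model has $J'=0$. We write $K=1/T$ and $\bar p=(p_x+p_y+p_z)/3$.

The ferromagnetic-paramagnetic (FP) line starts at the pure critical point, where $K_0\simeq0.2216546$ and $\nu_0=0.63002(10)$~\cite{Hase10}. Since $\alpha_0=2-3\nu_0>0$, disorder is relevant there~\cite{Harris}. Diluted ferromagnets cross over to the random Ising model (RIM) class, with $\nu=0.683(2)$~\cite{HaseRDI}. This crossover has also been studied by conformal perturbation theory~\cite{KSD}. Simulations place the isotropic $\pm J$ model in the same class~\cite{Huk,HaseFP}, with $\nu=0.682(3)$.

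Papakonstantinou and Malakis~\cite{PM} simulated the anisotropic case $p_z=0$, $p_x=p_y=p_{xy}=0.176$. They found $\nu=0.6835(25)$ and concluded that the anisotropy is irrelevant. They also proposed, as an approximation, that isotropic and anisotropic models with equal $\bar p$ have equal critical temperatures, which means $p_{xy}=3p/2$. A later simulation reached the same conclusion on universality for randomness along $z$ only~\cite{PFML}. Field-theoretic power counting leads one to expect this. To our knowledge, however, no bound on the effect of the anisotropy has been derived for the lattice model.

In this paper we derive such bounds, for all anisotropies at once, at the weak-disorder end of the FP line. Theorem~\ref{th:1} states that the magnetization at scale $L$ distinguishes the orientation of a bond only to relative order $1/L$. Theorem~\ref{th:2} deduces that the anisotropic part of the Harris term is smaller than the isotropic part by a full power of $L$. Theorem~\ref{th:3} compares the quenched frustrated model directly with the pure isotropic one. It yields the rule $p_{xy}=3p/2$, with an explicit slope, in the finite-size critical window. The three theorems are unconditional inequalities. Finite-size scaling (FSS) is used only to express them through exponents, and only for the pure isotropic model.

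Our starting point is the reflection inequality of Schrader, Messager and Miracle-Sol\'e, and Hegerfeldt~\cite{Sch,MMS,Heg}. Lattice reflections have also been used for gradient estimates on the spin two-point function~\cite{ADC}, and recently for rotational invariance in pure models~\cite{Qiu}. The gain of one power of length for nonscalar operators is closest to an argument of Delamotte, Tissier and Wschebor for vector operators~\cite{DTW}. That argument assumes scaling and has been contested~\cite{Men}. The gain proved here needs no scaling assumption.

Section~\ref{sec:2} collects the correlation inequalities and defines the finite-size quantities. Section~\ref{sec:3} contains the theorems, their proofs and the resulting exponents. In Sec.~\ref{sec:4} we summarize and state what remains open.

\section{REFLECTION METHOD AND FINITE-SIZE SCALING SCHEME}
\label{sec:2}

\subsection{REFLECTION METHOD}

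Let $\av{\cdot}$ be the zero-field state of the pure model on $\mathbb Z^3$, obtained as the limit of free boundary conditions. It is invariant under all lattice symmetries. We write $s_B=\prod_{i\in B}s_i$ and $\av{F;G}=\av{FG}-\av F\av G$. Disorder averages are denoted by $[\cdot]_{av}$.

We use three standard results. First, every ferromagnet satisfies the Griffiths inequalities $\av{s_A}\ge0$ and $\av{s_A;s_B}\ge0$~\cite{Gin}. Second, Newman's inequality~\cite{New} states that, for odd $m$,
\begin{equation}
\label{eq:new}
\av{s_is_{j_1}\cdots s_{j_m}}\le\sum_{l=1}^m\av{s_is_{j_l}}\Big\langle\prod_{l'\ne l}s_{j_{l'}}\Big\rangle .
\end{equation}
Third, at $K=K_0$ we have
\begin{equation}
\label{eq:ir}
\av{s_is_j}\le\frac{C}{1+|i-j|},\qquad
0\le\av{s_e;s_f}\le\frac{C}{(1+{\rm dist}(e,f))^2}.
\end{equation}
The first of these is the infrared bound~\cite{FSS,Sok}. The second follows from it and Eq.~(\ref{eq:new}) with $m=3$.

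A \emph{mirror} is a plane $v\cdot i=k$, where $k$ is an integer and $v$ is of the form $\pm\hat u$ or $\pm\hat u\pm\hat u'$ with $u\ne u'$. Its reflection $\theta$ is a lattice symmetry. Its \emph{positive side} is the closed half-space $v\cdot i\ge k$. Every bond lies in one of the two closed half-spaces. For $i$ on the positive side put $s_i^\pm=(s_i\pm s_{\theta i})/2$. The reflection inequality~\cite{Sch,MMS,Heg} reads
\begin{equation}
\label{eq:mms}
\av{Q}\ge0\quad\text{for every monomial $Q$ in the variables $s_i^+,s_i^-$.}
\end{equation}
We recall the proof. A bond and its image contribute $2K(s_i^+s_j^++s_i^-s_j^-)$ to $-KH$, and a bond inside the mirror contributes $Ks_i^+s_j^+$. In a symmetric box the Boltzmann weight therefore expands with nonnegative coefficients. The single-site sums of $(s^+)^a(s^-)^b$ vanish unless $a$ and $b$ are even, so they are nonnegative.

Fix an even $n\ge2$. For a summable function $\varphi\ge0$ and a finite set $B$ of even size, define
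\begin{equation}
M_\varphi=\sum_i\varphi(i)s_i,\qquad c_\varphi(B)=\av{M_\varphi^n;s_B}.
\end{equation}
By the Griffiths inequalities, $c_\varphi(B)$ is nonnegative and nondecreasing in $\varphi$. It is homogeneous of degree $n$ in $\varphi$.

\begin{lemma}
\label{le:1}
Let $B$ lie on the positive side of a mirror. Suppose that $\psi$ is summable, that $0\le\varphi\le\psi$ everywhere, and that $|\varphi(i)-\varphi(\theta i)|\le\psi(i)-\psi(\theta i)$ on the positive side. Then
\begin{equation}
|c_\varphi(B)-c_\varphi(\theta B)|\le c_\psi(B)-c_\psi(\theta B).
\end{equation}
\end{lemma}

\begin{proof}
Since $\av{s_B}=\av{s_{\theta B}}$, we have $c_\varphi(B)-c_\varphi(\theta B)=\av{M_\varphi^n(s_B-s_{\theta B})}$. The polynomial
\[
s_B-s_{\theta B}=\prod_{i\in B}(s_i^++s_i^-)-\prod_{i\in B}(s_i^+-s_i^-)
\]
has nonnegative coefficients. In $M_\varphi$ the coefficient of $s_i^\pm$ is $\varphi(i)\pm\varphi(\theta i)$ off the mirror, and that of $s_i^+$ is $\varphi(i)$ on it. Each is bounded in absolute value by the corresponding coefficient of $M_\psi$. This domination is preserved by products, and Eq.~(\ref{eq:mms}) gives the claim.
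\end{proof}

\subsection{FINITE-SIZE SCALING SCHEME}

A periodic box does not admit all the mirrors above, so we embed the sample in the infinite pure lattice. Let $\Lambda$ be a cube of $L^3$ sites containing the origin, with $L\ge2$. The \emph{sample} consists of the $3L^3$ bonds $\{i,i+\hat u\}$ with $i\in\Lambda$. Only these bonds are random.

The order parameter is the magnetization $M=M_\varphi$ in a window of size $L$. The window may have any shape, symmetric or not, subject to
\begin{equation}
\label{eq:win}
\kappa^{-1}e^{-|i|/L}\le\varphi(i)\le\kappa\,e^{-|i|/L},\qquad
|\ln\varphi(i)-\ln\varphi(j)|\le\kappa\,|i-j|/L
\end{equation}
for a fixed $\kappa\ge1$. We abbreviate $c=c_\varphi$. Constants, including those in $O(\cdot)$ and in two-sided bounds $\asymp$, never depend on $L$, on positions, or on the $p_u$.

Two quantities of the pure model at $K_0$ set the scales. The first is
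\begin{equation}
\Theta=\sum_{e\in{\rm sample}}a_e,\qquad a_e=\frac{c(e)}{\av{M^n}} .
\end{equation}
This is the derivative $\partial\ln\av{M^n}/\partial K$ with respect to the coupling in the sample, the analog of the quantity from which Ref.~\cite{PM} extracts $\nu$. The second is the second difference of the free energy,
\begin{equation}
W(t)=\ln\av{e^{tE}}+\ln\av{e^{-tE}},\qquad
E=\sum_{e\in{\rm sample}}\epsilon_e,\qquad \epsilon_e=s_e-g,
\end{equation}
where $g=\av{s_e}$. Standard FSS for the pure model, with $1/2<\nu_0<2/3$, states that
\begin{equation}
\label{eq:fss}
\Theta\asymp L^{1/\nu_0},\qquad W(bL^{-1/\nu_0})=O(1)\quad\text{for each fixed }b.
\end{equation}
Equation~(\ref{eq:fss}) is accepted physics rather than a theorem. It is not used in any of the proofs below.

\section{DERIVATION OF CRITICAL BEHAVIOR}
\label{sec:3}

We begin with the local isotropy of the response. No symmetry of the window relates an $x$ bond to a $z$ bond. We therefore bound the difference of their responses by the same difference for an auxiliary window. For that window the differences are positive and telescope along a chain of reflections of length $L$.

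\begin{theorem}
\label{th:1}
Let $K>0$, let $B$ be a nonempty finite set of even size, and let $\Gamma$ be any symmetry of $\mathbb Z^3$. With $r={\rm diam}(B\cup\Gamma B)$,
\begin{equation}
e^{-Cr/L}\,c(B)\le c(\Gamma B)\le e^{Cr/L}\,c(B),
\end{equation}
where $C$ depends only on $n$ and $\kappa$. In particular, $c(e)=c(f)\,(1+O(1/L))$ for any two bonds sharing a site.
\end{theorem}

\begin{proof}
It suffices to prove the upper bound. For a translation by $z$ we have $c_\varphi(B+z)=c_{\varphi(\cdot+z)}(B)\le e^{n\kappa|z|/L}c_\varphi(B)$, by Eq.~(\ref{eq:win}).

Next take any mirror direction. Choose the sign of $v$ so that $k=\min_{i\in B}v\cdot i\le0$, and let $\theta$ be the reflection in $v\cdot i=k$. This mirror touches $B$, and both $B$ and the origin lie on its positive side. We will show that
\begin{equation}
\label{eq:step}
|c(B)-c(\theta B)|\le7\,(54\kappa^3)^n\,\frac{{\rm diam}\,B}{L}\,c(B).
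\end{equation}

\emph{The auxiliary window.} Let $h(i)$ be the signed distance of $i$ from the mirror. Put $o=Lv/|v|$, so that $h(o)\ge L$, and define
\[
\rho(i)=e^{-|i-o|/L},\qquad \psi(i)=\rho(i)\,\chi(h(i)/L).
\]
Here $\chi(t)=1$ for $t\le0$, $\chi(t)=1+t$ for $0\le t\le2$, and $\chi(t)=3$ for $t\ge2$.

Consider a parallel mirror at height $a\in[0,L]$. Let $i$ have height $a+d$ with $d\ge0$, and let $i'$ be its image. Since $o$ is on the positive side, $\rho(i')\le\rho(i)$. Hence
\begin{equation}
\label{eq:psi}
\psi(i)-\psi(i')\ge\rho(i)\Big\{\chi\Big(\frac{a+d}L\Big)-\chi\Big(\frac{a-d}L\Big)\Big\}\ge\rho(i)\min(1,d/L).
\end{equation}

\emph{Comparison.} Let $w=2bv$ with $b=1+\max_{i\in B}v\cdot i-k$. Then $|w|\le7\,{\rm diam}\,B$. Put $m=\lfloor L/|w|\rfloor$, and for $0\le l\le m$ define
\[
B_l=B+lw,\qquad B_l'=\theta B+lw,\qquad \varphi_l=\varphi(\cdot-lw).
\]
The mirror at height $l|w|$ has $B_l$ on its positive side and maps it to $B'_l$.

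Since $|lw-o|\le L$, Eq.~(\ref{eq:win}) gives $\varphi_l\le3\kappa\rho\le3\kappa\psi$. For a pair $i,i'$ as above it also gives
\[
|\varphi_l(i)-\varphi_l(i')|\le3\kappa\rho(i)\min(1,2\kappa d/L)\le6\kappa^2\{\psi(i)-\psi(i')\}.
\]
Lemma~\ref{le:1} thus applies to $\varphi_l$ and $6\kappa^2\psi$. By translation invariance,
\begin{equation}
\label{eq:comp}
|c(B)-c(\theta B)|=|c_{\varphi_l}(B_l)-c_{\varphi_l}(B_l')|
\le(6\kappa^2)^n\{c_\psi(B_l)-c_\psi(B_l')\}.
\end{equation}

\emph{Telescoping.} For $l<m$, the plane at height $(l+\frac12)|w|$ is also a mirror, and it exchanges $B_l$ and $B'_{l+1}$. By the choice of $b$, the set $B'_{l+1}$ is on its positive side. Equation~(\ref{eq:psi}) and Lemma~\ref{le:1}, applied to $0$ and $\psi$, give $c_\psi(B_l)\le c_\psi(B'_{l+1})$. Therefore
\[
\sum_{l=0}^m\{c_\psi(B_l)-c_\psi(B_l')\}\le c_\psi(B_m)\le(9\kappa)^nc(B).
\]
The last step uses $\psi(\cdot+mw)\le9\kappa\varphi$. Averaging Eq.~(\ref{eq:comp}) over the $m+1\ge L/|w|$ values of $l$ proves Eq.~(\ref{eq:step}).

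Finally, the linear part of $\Gamma$ is a product of a bounded number of mirror reflections. We apply Eq.~(\ref{eq:step}) to each in turn, always with a mirror touching the current set. The result is a translate of $\Gamma B$ by a vector of length $O(r)$, and the translation bound completes the proof.
\end{proof}

The conclusion extends from bonds to all local interactions that respect spin reversal.

\begin{corollary}
\label{co:1}
Let $X$ be an even function of the spins within a fixed distance of a site $i$. Let $\Gamma$ be a lattice symmetry fixing $i$, and let $e$ be a bond at $i$. Then, with $C$ depending also on $X$ and $K$,
\begin{equation}
|\av{M^n;X}|\le C\,c(e),\qquad |\av{M^n;X-\Gamma X}|\le C\,c(e)/L .
\end{equation}
\end{corollary}

\begin{proof}
Expand $X$ in monomials $s_B$. By Theorem~\ref{th:1} it suffices to show $c(B)\le C\,c(e)$. We use a duplication argument due to Lebowitz~\cite{Leb}. For an independent copy $s'$, a bond $f$ and an even set $A$,
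\[
\av{(M^n-M'^n)(s_f-s_f')(1-s_As_A')}\ge0 .
\]
Indeed, for fixed values of all products $s_js_j'$, the spins $s$ form a ferromagnet and the integrand is a polynomial in $s$ with nonnegative coefficients. Expanding the product gives $\av{s_A}\,c(A\triangle f)\le c(f)+c(A)$. Now $\av{s_A}>0$, and $B$ is a symmetric difference of finitely many nearby bonds. Induction on their number, with Theorem~\ref{th:1}, gives the claim.
\end{proof}

A finite cluster of modified bonds multiplies the Boltzmann weight by such a function $X$, and changes $\av{M^n}$ by $\av{M^n;X}/\av X$. Thus no fixed cluster, frustrated or not, scales more strongly than a single bond. Its orientation matters only at order $c(e)/L$.

We now turn to the disorder of Eq.~(\ref{eq:P}) at $K=K_0$. Let $\av{\cdot}_J$ be the thermal average in a given realization, and define
\begin{equation}
R=\frac{\av{M^n}_J}{\av{M^n}}-1,\qquad
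S_k=\sum_{e\in{\rm sample}}a_e^k,\qquad
\tau=\frac{\tanh\{K_0(J'-1)\}}{1+g\tanh\{K_0(J'-1)\}} .
\end{equation}
The first moment of $R$ measures the shift of the temperature. The second measures the sample-to-sample fluctuations and is the Harris term.

\begin{theorem}
\label{th:2}
For each $k\ge1$ and each axis $u$,
\begin{equation}
\label{eq:mom}
\frac{\partial[R^k]_{av}}{\partial p_u}\Big|_{p_x=p_y=p_z=0}=\frac{\tau^kS_k}{3}\,\big(1+O(1/L)\big),\qquad
S_k\asymp L^3\Big(\frac{\Theta}{L^3}\Big)^k .
\end{equation}
Moreover, with $q_L=\av{(L^{-3}\sum_{i\in\Lambda}s_i)^2}$,
\begin{equation}
\label{eq:theta}
\Theta\le CL^3q_L\le C'L^2 .
\end{equation}
For any fixed $C^3$ function $\Phi$ with $\Phi(0)=0$, the part of $[\Phi(R)]_{av}$ linear in the concentrations equals
\begin{equation}
\label{eq:main}
\Phi'(0)\,\tau\sum_up_u\sum_{e\parallel u}a_e\;+\;\frac12\,\Phi''(0)\,\tau^2\bar p\,S_2\;+\;O\big(\bar p\,\Theta^2/L^4\big),
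\end{equation}
where the bonds run over the sample. The remainder is $O(\bar p)$ uniformly in $L$.
\end{theorem}

\begin{proof}
A single modified bond $e$ multiplies the Boltzmann weight by a factor proportional to $1+\tau\epsilon_e$. This factor has mean one, so $R=\tau a_e$ exactly. The average $[\Phi(R)]_{av}$ is a polynomial in the concentrations, with linear part $\sum_up_u\sum_{e\parallel u}\Phi(\tau a_e)$.

Theorem~\ref{th:1}, applied to the three bonds $\{i,i+\hat u\}$ at each site, gives
\[
\sum_{e\parallel u}a_e^k=\tfrac13S_k\,\big(1+O(1/L)\big).
\]
Applied with $r=O(L)$, it gives $a_e\asymp\Theta/L^3$ throughout the sample. This proves Eq.~(\ref{eq:mom}).

For $e=\{i,j\}$, two applications of Eq.~(\ref{eq:new}) give
\[
c(e)\le n(n-1)\av{s_iM}\av{s_jM}\av{M^{n-2}}.
\]
By Eq.~(\ref{eq:win}) and translation invariance, $\av{s_iM}$ varies over the sample by at most a constant factor. Averaging over $\Lambda$ and using the Cauchy-Schwarz inequality, we get $\av{s_iM}\le C(q_L\av{M^2})^{1/2}$. Since $\av{M^2}\av{M^{n-2}}\le\av{M^n}$, it follows that $a_e\le Cq_L$. Equation~(\ref{eq:ir}) gives $q_L\le C/L$, which proves Eq.~(\ref{eq:theta}).

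Finally, expand $\Phi(\tau a_e)$ to second order. Replacing $\sum_{e\parallel u}a_e^2$ by $S_2/3$ costs $O(S_2/L)=O(\Theta^2/L^4)$. The Taylor remainder is $O(S_3)=O(\Theta^3/L^6)$, which is also $O(\Theta^2/L^4)$ by Eq.~(\ref{eq:theta}).
\end{proof}

The first term of Eq.~(\ref{eq:main}) contains no randomness. It is exactly the linear response of a pure ferromagnet to the coupling changes $\delta K_u=\tau p_u$, so it can be canceled by adjusting the temperature and the ratios of the exchange strengths. Up to a relative error $O(1/L)$, it is a temperature shift proportional to $\bar p$.

The second term grows as $L^{2/\nu_0-3}=L^{\alpha_0/\nu_0}$, by Eq.~(\ref{eq:fss}). It depends on the disorder only through $\tau^2\bar p$. The anisotropic $\pm J$ model therefore has the same Harris term as an isotropic bond-diluted ferromagnet with a suitable concentration.

Every remaining difference between these two models lies in the third term. Its growth exponent $y$ obeys
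\begin{equation}
\label{eq:y}
y\le\frac2{\nu_0}-4=\frac{\alpha_0}{\nu_0}-1\simeq-0.83 .
\end{equation}
The anisotropy of the randomness and the frustration are thus irrelevant at the pure fixed point, in the same sense in which the isotropic randomness is relevant. Even without Eq.~(\ref{eq:fss}), they cannot be relevant, by Eq.~(\ref{eq:theta}).

We next go beyond first order and locate the transition. Keep the coupling $K_0$ outside the sample, and give the sample bonds the couplings $KJ_e$. Let $\av{\cdot}_\Delta$ be the pure isotropic state in which all sample bonds have coupling $K_0+\Delta$. The proof below is a second-moment argument, of the kind used for weak disorder in Ref.~\cite{CSZ}.

\begin{theorem}
\label{th:3}
Put $\lambda=|K-K_0|+\bar p$ and $\Delta=K-K_0+\tau\bar p$. There are constants $C,\lambda_0>0$ such that, for $\lambda\le\min(\lambda_0,L^{-3/2})$ and every function $F$ of the spins with $|F|\le1$,
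\begin{equation}
\label{eq:np}
\big[(\av F_J-\av F_\Delta)^2\big]_{av}\le C\lambda L^{3/2}(\ln L)^{1/2}\,e^{W(C\lambda)} .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Fluctuations of the anisotropy.} Let $E_u$ be the sum of $\epsilon_e$ over sample bonds parallel to $u$. We claim that
\begin{equation}
\label{eq:var}
\av{(E_u-E_{u'})^2}\le CL^3\ln L .
\end{equation}
Take $u=x$ and $u'=y$, and fix a sample bond $f$. As $i$ runs along a line parallel to $\hat x-\hat y$, the bonds $\{i,i+\hat y\}$ and $\{i,i+\hat x\}$ form a staircase. Label them $b_k$, where $b_k$ joins the planes $i_x-i_y=k-1$ and $i_x-i_y=k$. The mirror $i_x-i_y=k$ exchanges $b_k$ and $b_{k+1}$.

By Eq.~(\ref{eq:mms}), whichever of these two bonds lies on the same side as $f$ has the larger covariance with $s_f$. The nonnegative sequence $\av{s_f;s_{b_k}}$ therefore first increases and then decreases, and its total variation is at most twice its maximum. By Eq.~(\ref{eq:ir}) this is at most $C/(1+d)^2$, where $d$ is the distance from $f$ to the staircase.

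The staircases form a two-dimensional array, and those meeting the sample have $d=O(L)$. Hence $|\av{s_f;E_x-E_y}|\le C\ln L$. Summing over $f$ gives Eq.~(\ref{eq:var}).

\emph{Exponential moments.} For numbers $f_e$ on the sample bonds with $|f_e|\le t\le K_0$, we claim that
\begin{equation}
\label{eq:exp}
\ln\big\langle e^{\sum_ef_e\epsilon_e}\big\rangle\le W(t).
\end{equation}
Let $0\le\xi\le1$. By the Griffiths inequalities, both $g$ and the mean of $s_e$ at couplings $K_0+\xi f_e$ lie between $\av{s_e}_{-\xi t}$ and $\av{s_e}_{\xi t}$. Therefore
\[
\frac{d}{d\xi}\ln\big\langle e^{\xi\sum_ef_e\epsilon_e}\big\rangle
\le t\sum_e\big(\av{s_e}_{\xi t}-\av{s_e}_{-\xi t}\big)=\frac{d}{d\xi}W(\xi t).
\]
Integration over $\xi$ gives Eq.~(\ref{eq:exp}).

\emph{Second moment.} We have $\av F_J=\av{FX}/\av X$ and $\av F_\Delta=\av{FX_0}/\av{X_0}$, where
\[
X=\prod_e(1+\tau_e\epsilon_e),\qquad
\tau_e=\frac{\tanh(KJ_e-K_0)}{1+g\tanh(KJ_e-K_0)},\qquad X_0=e^{\Delta E}.
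\]
The $\tau_e$ are independent. For $e\parallel u$ they satisfy $[\tau_e]_{av}=K-K_0+\tau p_u+O(\lambda^2)$ and $[\tau_e^2]_{av}=O(\lambda)$.

Let primes refer to an independent copy of the spins, with the same disorder. Averaging bond by bond and taking logarithms, we find, uniformly in the spins,
\[
[X]_{av}=X_0\,e^{Y+O(\lambda^2L^3)},\qquad
[XX']_{av}=X_0X_0'\,e^{Y+Y'+U+O(\lambda^2L^3)},
\]
where
\[
Y=\tau\sum_u(p_u-\bar p)E_u,\qquad U=\sum_e[\tau_e^2]_{av}\,\epsilon_e\epsilon_e' .
\]
The coefficients in $Y$ sum to zero, so Eq.~(\ref{eq:var}) gives $\av{Y^2}\le C\lambda^2L^3\ln L$. Equation~(\ref{eq:ir}) gives
\[
\av{U^2}\le C\lambda^2\sum_{e,f}\av{s_e;s_f}^2\le C\lambda^2L^3 .
\]

Put $D(F)=\av{F(X-X_0)}$. Then
\[
[D(F)^2]_{av}=\big\langle FF'X_0X_0'\,(e^{V_1}-e^{V_2}-e^{V_3}+1)\big\rangle ,
\]
where $V_1,V_2,V_3$ equal $Y+Y'+U$, $Y$ and $Y'$, up to $O(\lambda^2L^3)$. Since $\lambda^2L^3\le1$, each satisfies $\av{V_l^2}\le C\lambda^2L^3\ln L$. Using $|e^V-1|\le|V|(1+e^V)$ and the Cauchy-Schwarz inequality, we obtain
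\[
[D(F)^2]_{av}\le\sum_{l=1}^3\av{V_l^2}^{1/2}\,\big\langle(X_0X_0')^2(1+e^{V_l})^2\big\rangle^{1/2}.
\]
Both $(X_0X_0')^2$ and $(X_0X_0')^2e^{2V_l}$ are bounded by expressions $C\exp\sum_e(f_e\epsilon_e+f_e'\epsilon_e')$. Here $|f_e|,|f'_e|\le C\lambda$, the $f_e$ depend only on $s'$, and the $f'_e$ are constants. Applying Eq.~(\ref{eq:exp}) first to $s$ and then to $s'$ bounds their means by $Ce^{2W(C\lambda)}$. Thus $[D(F)^2]_{av}$ obeys the bound in Eq.~(\ref{eq:np}).

To conclude, note that
\[
\av F_J-\av F_\Delta=\frac{D(F)-\av F_J\,D(1)}{\av{X_0}} ,
\]
where $|\av F_J|\le1$, and $\av{X_0}\ge1$ by Jensen's inequality.
\end{proof}

Consider now the critical window $\lambda\le bL^{-1/\nu_0}$, with $b$ arbitrary and fixed. The sample may then contain of order $L^{3-1/\nu_0}\simeq L^{1.41}$ antiferromagnetic bonds, and their effect on observables is of order one. By Eq.~(\ref{eq:fss}), the right side of Eq.~(\ref{eq:np}) is $O(L^{-\alpha_0/2\nu_0}\sqrt{\ln L})$, which tends to zero.

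In this window the curves of any bounded observable, for all anisotropies, therefore collapse onto a single function of $\Delta$. A pseudocritical coupling, defined by a fixed value of a strictly monotone scaling function, moves by $-\tau\bar p+o(L^{-1/\nu_0})$. For the $\pm J$ model,
\begin{equation}
-\tau=\frac{\tanh2K_0}{1-g\tanh2K_0}\simeq0.483,
\end{equation}
where we used $g\simeq0.3302$~\cite{HP}. For $p_z=0$ we have $\bar p=2p_{xy}/3$, so the rule $p_{xy}=3p/2$ of Ref.~\cite{PM} is asymptotically exact in this window.

For isotropic disorder, single-defect slope formulas of this type go back to Harris~\cite{Harris} and Domany~\cite{Dom}. The relative slope $|\tau|/K_0\simeq2.18$ agrees with the Monte Carlo estimate of about $2.2$ in Ref.~\cite{HaseFP}.

\section{Conclusions}
\label{sec:4}

The irrelevance of anisotropic bond randomness, previously inferred from simulations at particular concentrations, has been derived here for arbitrary anisotropy at the weak-disorder end of the FP line. To first order in the disorder, the only growing random contribution is the isotropic Harris term, which the $\pm J$ model shares with the diluted ferromagnet. The other random contributions are rigorously bounded, and pure Ising scaling gives them an exponent of at most $\alpha_0/\nu_0-1$. In the critical window the concentrations enter only through their sum.

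The results have three limits. They concern the neighborhood of the pure fixed point, so they neither prove universality at $p_{xy}=0.176$ nor refine the numerical RIM exponents. The slope is obtained for finite-size pseudocritical points, not for the infinite-volume transition at fixed concentration. Finally, the nonrandom exchange anisotropy is shown to be subleading to the temperature, but we have not shown that it amounts only to a rescaling of the axes, as is expected. Reaching the random fixed point would require a replacement for Eq.~(\ref{eq:mms}), since a quenched realization has no mirror symmetry.

\end{document}
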